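\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\setlist[enumerate,1]{label={\upshape(\roman*)}}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title{Walks on ordinals and fresh sets over measurable ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the $\GCH$ and suitable square principles, L\"ucke and M\"uller determined which limit ordinals have an unbounded subset that is fresh over the ultrapower by a given normal measure. We give a short, self-contained proof of their theorem. The three main constructions of the original argument, together with the indexed square sequences on which the first of them relies, are replaced by one recursion that walks along the image of a square sequence inside the ultrapower. The proof also needs less cardinal arithmetic at successors of singular cardinals.
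\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with sets of ordinals that are missing from a measurable ultrapower although all of their proper initial segments belong to it. Throughout, $U$ is a normal ultrafilter on a measurable cardinal $\delta$, the class $M$ is the transitive collapse of $\mathrm{Ult}(\mathrm{V},U)$, and $j\colon \mathrm{V}\to M$ is the ultrapower embedding. Cardinals and cofinalities are computed in $\mathrm{V}$ unless we say otherwise.

\begin{definition}[Hamkins \cite{Ham}]
An unbounded subset $A$ of a limit ordinal $\lambda$ is \emph{fresh over $M$} if $A\cap\alpha\in M$ for every $\alpha<\lambda$, but $A\notin M$.
\end{definition}

Shani \cite{Sha} investigated such subsets of the images of regular cardinals, and Sakai \cite{Sak} investigated approximation properties of $M$ that exclude them. Both papers contain constructions from square sequences at particular kinds of cardinals. We recall these sequences, writing $\Lim(X)$ for the set of limit points of $X$ below $\sup(X)$.

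\begin{definition}
Let $\theta$ be an uncountable regular cardinal, and let $\vec C$ assign a club $C_\beta\subseteq\beta$ to each limit ordinal $\beta<\theta$.
\begin{enumerate}
\item $\vec C$ is \emph{coherent} if $C_\alpha=C_\beta\cap\alpha$ whenever $\alpha\in\Lim(C_\beta)$.
\item $\vec C$ is a \emph{$\square(\theta)$-sequence} if it is coherent and has no \emph{thread}, that is, no club $C\subseteq\theta$ satisfies $C\cap\alpha=C_\alpha$ for every $\alpha\in\Lim(C)$.
\item If $\theta=\kappa^+$, then $\vec C$ is a \emph{$\square_\kappa$-sequence} if, moreover, each $C_\beta$ has order type at most $\kappa$.
\end{enumerate}
\end{definition}

L\"ucke and M\"uller obtained the following complete description, and they showed that it applies in Jensen-style extender models without subcompact cardinals.

\begin{theorem}[{\cite[Theorem 1.6]{LM}}]\label{thm:main}
Suppose that
\begin{enumerate}[label={\upshape(\alph*)}]
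\item $2^\kappa=\kappa^+$ for every cardinal $\kappa\geq\delta$,
\item every regular $\theta>\delta^+$ that is not weakly compact carries a $\square(\theta)$-sequence, and
\item every singular cardinal $\kappa>\delta$ carries a $\square_\kappa$-sequence.
\end{enumerate}
Then a limit ordinal $\lambda$ has an unbounded subset that is fresh over $M$ if and only if $\cof(\lambda)>\delta$ and $\cof(\lambda)$ is not weakly compact.
\end{theorem}

The proof in \cite{LM} rests on three constructions. At ordinals of the form $j(\theta)$, it invokes the theorem of Lambie-Hanson and L\"ucke \cite[Theorem 3.4]{LL} that $\square(\theta)$ yields an indexed square sequence. At $\kappa^+$, where $\kappa$ is singular of cofinality $\delta$, it modifies a $\square_\kappa$-sequence to avoid a stationary set, builds a sequence of functions representing cofinally many ordinals below $\kappa^+$, and then builds a matrix of clubs that diagonalizes against $M$. A second such pair of recursions handles the regular cardinals of $M$ between $\kappa^+$ and $j(\kappa)$. An analysis of the cardinals of $M$ then assembles these cases.

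We use a single construction, Lemma \ref{lem:walk}. Given any coherent sequence on $\theta$, it enlarges $j[\theta]$ to a set $D\subseteq j(\theta)$ whose proper initial segments lie in $M$ and whose limit points obey a restriction that we may choose. For a $\square(\theta)$-sequence, we make these points avoid a stationary set of $M$, so that $D$ itself is fresh. For a $\square_\kappa$-sequence as above, we make $D$ have order type $\kappa^+$. This one set then serves all ordinals of cofinality $\kappa^+$, and counting takes the place of diagonalization. The square sequences are used as they are given. Apart from textbook facts, no earlier result is assumed.

Several ideas come from earlier work. The recursion in Lemma \ref{lem:walk} is a walk on ordinals in the sense of Todor\v{c}evi\'c \cite{Tod87,Tod07}, modelled on his function $\rho_1$. Related uses of square sequences include the ascent paths of Shelah and Stanley \cite{SS} and the subadditive colorings of Lambie-Hanson and Rinot \cite{LR}. The claim in Section \ref{sec:image} is a weak form of a lemma of Rinot \cite[Lemma 3.2]{Rin}, and the idea of using it to rule out threads is taken from \cite{LL}. From \cite{LM} we keep Propositions \ref{prop:closure} and \ref{prop:reduce} with their short proofs, as well as the idea of refuting membership in $M$ by a small order type. Our contribution is to run the walk in $M$ subject to a restriction, and to derive every case of the theorem from the resulting set.

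\section{Basic closure properties}\label{sec:basic}

This section contains the easy direction of Theorem \ref{thm:main} and two reductions. We use the following standard facts.
\begin{enumerate}[label={\upshape(F\arabic*)}]
\item\label{F1} The critical point of $j$ is $\delta$, and $M$ is closed under $\delta$-sequences.
\item\label{F2} If $\alpha$ is a limit ordinal with $\cof(\alpha)\neq\delta$, then $j[\alpha]$ is cofinal in $j(\alpha)$.
\item\label{F3} $|j(X)|\leq|X|^\delta$ for every set $X$.
\item\label{F4} If $\kappa$ is a cardinal of cofinality $\delta$, then $\kappa^+\leq j(\kappa)$.
\end{enumerate}
For \ref{F4}, let $\langle\kappa_\xi\mid\xi<\delta\rangle$ be increasing and cofinal in $\kappa$. Given $f_\alpha\colon\delta\to\kappa$ for $\alpha<\kappa$, choose $g(\xi)\in\kappa\setminus\{f_\alpha(\xi)\mid\alpha<\kappa_\xi\}$. Then $[g]_U<j(\kappa)$ differs from every $[f_\alpha]_U$.

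We call $A$ an \emph{amenable subset} of a limit ordinal $\lambda$ if $A\subseteq\lambda$ and $A\cap\alpha\in M$ for all $\alpha<\lambda$. If such a set is not in $M$, then it is unbounded in $\lambda$ and fresh over $M$.

\begin{proposition}\label{prop:closure}
If the cofinality of a limit ordinal $\lambda$ is at most $\delta$ or weakly compact, then $M$ contains every amenable subset of $\lambda$.
\end{proposition}

\begin{proof}
Let $A\subseteq\lambda$ be amenable, let $\theta=\cof(\lambda)$, and let $\langle\gamma_\alpha\mid\alpha<\theta\rangle$ be increasing and cofinal in $\lambda$. If $\theta\leq\delta$, then $A=\bigcup_{\alpha<\theta}(A\cap\gamma_\alpha)\in M$ by \ref{F1}.

Suppose that $\theta>\delta$ is weakly compact. Write $A\cap\gamma_\alpha=[g_\alpha]_U$, where the values of $g_\alpha$ are sets of ordinals. Color each pair $\alpha<\beta$ with the set
\[
\{\xi<\delta\mid g_\alpha(\xi)\text{ is an initial segment of }g_\beta(\xi)\}\in U.
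\]
There are at most $2^\delta<\theta$ colors, so some unbounded $H\subseteq\theta$ is homogeneous, say with color $X$. Put $g(\xi)=\bigcup_{\alpha\in H}g_\alpha(\xi)$. For $\alpha\in H$, the set $g_\alpha(\xi)$ is an initial segment of $g(\xi)$ for all $\xi\in X$, and so $A\cap\gamma_\alpha$ is an initial segment of $[g]_U$. Hence $A$ is an initial segment of $[g]_U$, and $A\in M$.
\end{proof}

For the other direction, it suffices to consider regular cardinals of $M$.

\begin{proposition}\label{prop:reduce}
Let $\lambda$ be a limit ordinal and let $\lambda_0=\cof(\lambda)^M$. Then $\cof(\lambda_0)=\cof(\lambda)$, and if $\lambda_0$ has an unbounded subset that is fresh over $M$, then so does $\lambda$.
\end{proposition}

\begin{proof}
Fix a strictly increasing cofinal map $c\colon\lambda_0\to\lambda$ in $M$. It shows that the cofinalities agree. If $A$ is an amenable subset of $\lambda_0$ outside $M$, then $c[A]$ is an amenable subset of $\lambda$ outside $M$.
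\end{proof}

\begin{lemma}\label{lem:regular}
Let $\lambda$ be a regular cardinal of $M$ with $\theta=\cof(\lambda)>\delta$.
\begin{enumerate}
\item There is a function $F\colon j(\theta)\to\lambda$ in $M$ that maps $j[\theta]$ cofinally into $\lambda$.
\item Either $\lambda=j(\theta)$, or $\kappa<\theta\leq2^\kappa$ for some cardinal $\kappa$ of cofinality $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\{[f_\alpha]_U\mid\alpha<\theta\}$ be a cofinal subset of $\lambda$. The map $\xi\mapsto\langle f_\alpha(\xi)\mid\alpha<\theta\rangle$ represents a function with domain $j(\theta)$ that sends each $j(\alpha)$ to $[f_\alpha]_U$. Replace those of its values that are not in $\lambda$ by $0$.

(ii) By (i), we have $\lambda\leq j(\theta)$. Suppose that $\lambda<j(\theta)$, and let $\kappa$ be the least ordinal with $\lambda\leq j(\kappa)$. Then $\kappa<\theta$ by \ref{F2}, and $\kappa$ is an infinite cardinal because $\lambda\leq|j(\kappa)|^M=j(|\kappa|)$. If $\cof(\kappa)\neq\delta$, then \ref{F2} and minimality give $\lambda=\sup j[\kappa]$, which contradicts $\cof(\lambda)>\kappa$. Thus $\cof(\kappa)=\delta$, and $\theta\leq|j(\kappa)|\leq2^\kappa$ by \ref{F3}.
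\end{proof}

\section{Walks in the ultrapower}\label{sec:walk}

We now present the construction on which the rest of the paper depends. Given a coherent sequence $\vec C$ on $\theta$, we add the terms $C_0=\emptyset$ and $C_{\beta+1}=\{\beta\}$, so that $\min(C_\beta\setminus\eta)$ exists and is less than $\beta$ whenever $\eta<\beta$. We write $j(\vec C)=\langle C^*_\beta\mid\beta<j(\theta)\rangle$.

\begin{lemma}\label{lem:walk}
Let $\vec C$ be a coherent sequence on a regular cardinal $\theta>\delta$. Let $G\in M$ be a family of sets of ordinals that is closed under initial segments and contains $j(C_\beta\cap\alpha)$ for all $\alpha<\beta<\theta$. Then there is an amenable subset $D$ of $j(\theta)$ such that $j[\theta]\subseteq D$ and
\begin{equation}\label{eq:limit}
C^*_\gamma\cap\eta\in G\quad\text{for all $\gamma\in\Lim(D)$ and $\eta<\gamma$.}
\end{equation}
\end{lemma}

\begin{proof}
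In $M$, define $D_\beta\subseteq\beta+1$ by recursion on $\beta<j(\theta)$. We put $\beta$ into $D_\beta$, and for $\eta<\beta$ we let
\begin{equation}\label{eq:rec}
\eta\in D_\beta\quad\Longleftrightarrow\quad C^*_\beta\cap\eta\in G\ \text{ and }\ \eta\in D_{\min(C^*_\beta\setminus\eta)}.
\end{equation}

\begin{claim*}
If $\alpha\leq\beta<\theta$, then $D_{j(\beta)}$ and $D_{j(\alpha)}$ agree on the interval $[0,j(\alpha)]$.
\end{claim*}

\begin{proof}[Proof of the Claim]
We use induction on $\beta$ and, for fixed $\beta$, on $\alpha$. We may assume that $\alpha<\beta$. For every $\eta\leq j(\alpha)$, the set $C^*_{j(\beta)}\cap\eta$ is an initial segment of $j(C_\beta\cap\alpha)$ and therefore belongs to $G$.

Suppose first that $\alpha\in\Lim(C_\beta)$. Then $C^*_{j(\alpha)}=C^*_{j(\beta)}\cap j(\alpha)$, so \eqref{eq:rec} imposes the same condition for both sets on each $\eta<j(\alpha)$. As $j(\alpha)\in C^*_{j(\beta)}$, the point $j(\alpha)$ lies in both sets.

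Otherwise, let $\beta'=\min(C_\beta\setminus\alpha)<\beta$. If $\eta\leq j(\alpha)$ lies above all elements of $j(C_\beta\cap\alpha)$, then $\min(C^*_{j(\beta)}\setminus\eta)=j(\beta')$. So \eqref{eq:rec} and the induction hypothesis give
\[
\eta\in D_{j(\beta)}\iff\eta\in D_{j(\beta')}\iff\eta\in D_{j(\alpha)}.
\]
If $C_\beta\cap\alpha$ is empty, we are done. If not, it has a largest element $\alpha'<\alpha$, and on the remaining interval $[0,j(\alpha')]$ both sets agree with $D_{j(\alpha')}$ by the induction hypothesis.
\end{proof}

Let $D=\bigcup_{\beta<\theta}D_{j(\beta)}$. Then $j[\theta]\subseteq D$. By the claim, each $D_{j(\beta)}$ is an initial segment of $D$, so $D$ is an amenable subset of $j(\theta)$ by \ref{F2}.

To prove \eqref{eq:limit}, fix $\gamma\in\Lim(D)$ and let $\beta<j(\theta)$ be least such that $D_\beta\cap\gamma$ is unbounded in $\gamma$. Then $\gamma\leq\beta$. If $C^*_\beta\cap\gamma$ were bounded in $\gamma$, then we would have $\gamma<\beta$, and \eqref{eq:rec} would put a tail of $D_\beta\cap\gamma$ into $D_{\min(C^*_\beta\setminus\gamma)}$, against the minimality of $\beta$. Hence $C^*_\beta\cap\gamma=C^*_\gamma$ by coherence. Now \eqref{eq:rec} shows that $C^*_\gamma\cap\eta\in G$ for all $\eta\in D_\beta\cap\gamma$. These $\eta$ are cofinal in $\gamma$ and $G$ is closed under initial segments, so \eqref{eq:limit} follows.
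\end{proof}

\section{Fresh subsets of images of regular cardinals}\label{sec:image}

Our first application gives the part of \cite[Theorem 3.2]{LM} that is needed for Theorem \ref{thm:main}, without passing through indexed squares.

\begin{theorem}\label{thm:image}
If a regular cardinal $\theta>\delta$ carries a $\square(\theta)$-sequence, then $j(\theta)$ has an unbounded subset that is fresh over $M$.
\end{theorem}

\begin{proof}
Let $\vec C$ be such a sequence. For $\nu<\theta$, let $B_\nu$ be the set of all $b<\theta$ such that $\min(C_\beta\setminus\nu)=b$ holds for stationarily many limit ordinals $\beta\in(\nu,\theta)$.

\begin{claim*}
Some $B_\nu$ is unbounded in $\theta$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Suppose that $B_\nu\subseteq h(\nu)<\theta$ for each $\nu$. By Fodor's Lemma, there are clubs $E_\nu$ such that $\min(C_\beta\setminus\nu)<h(\nu)$ for all $\beta\in E_\nu$. Let $E$ be the club of limit ordinals that are closed under $h$ and lie in the diagonal intersection of the $E_\nu$. If $\alpha<\beta$ are in $E$, then $C_\beta$ meets $[\nu,\alpha)$ for every $\nu<\alpha$, so $\alpha\in\Lim(C_\beta)$ and $C_\alpha=C_\beta\cap\alpha$. By coherence, $\bigcup_{\beta\in E}C_\beta$ is a thread, which is impossible.
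\end{proof}

Fix such a $\nu$, and let $b$ be the element of $j(B_\nu)$ with $\otp(j(B_\nu)\cap b)=\delta$. Since $\delta$ is not in the range of $j$, neither is $b$. Let
\[
G=\{c\in\Pow(j(\theta))^M\mid b\text{ is not the least element of }c\setminus j(\nu)\}.
\]
This family is in $M$ and is closed under initial segments. It contains $j(x)$ for every $x\subseteq\theta$, because the least element of $j(x\setminus\nu)$, if there is one, is in the range of $j$.

Let $D$ be given by Lemma \ref{lem:walk}. If $D\in M$, then $\Lim(D)$ is a club of $j(\theta)$ in $M$. As $b\in j(B_\nu)$, some $\gamma\in\Lim(D)$ then satisfies $\min(C^*_\gamma\setminus j(\nu))=b$. But then $C^*_\gamma\cap(b+1)\notin G$, contrary to \eqref{eq:limit}. Hence $D$ is fresh over $M$.
\end{proof}

\section{Successors of cardinals of measurable cofinality}\label{sec:succ}

Our second application treats all ordinals of cofinality $\kappa^+$ at once, where $\cof(\kappa)=\delta$. The case $\kappa=\delta$ is included.

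\begin{lemma}\label{lem:thin}
Let $\kappa$ be a cardinal of cofinality $\delta$ and let $\theta=\kappa^+$. If $\kappa>\delta$, assume that $\mu^\delta<\kappa$ for all $\mu<\kappa$ and that there is a $\square_\kappa$-sequence. Then there is a strictly increasing $d\colon\theta\to j(\theta)$ such that $j[\theta]\subseteq\ran(d)$ and $d\rest\alpha\in M$ for all $\alpha<\theta$.
\end{lemma}

\begin{proof}
If $\kappa=\delta$, then $d=j\rest\theta$ works by \ref{F1}. Otherwise, let $\vec C$ be a $\square_\kappa$-sequence and put
\[
G=\{c\in\Pow(j(\theta))^M\mid\otp(c)<\kappa\}.
\]
We have $\otp(C_\beta\cap\alpha)<\kappa$ for all $\alpha<\beta<\theta$, and $j[\kappa]\subseteq\kappa$ by \ref{F3}. So Lemma \ref{lem:walk} applies and yields a set $D$. By \eqref{eq:limit}, every $\gamma\in\Lim(D)$ satisfies $\cof(\gamma)\leq\otp(C^*_\gamma)\leq\kappa$. Hence $\otp(D)\leq\theta$, since otherwise the supremum of the first $\theta$ elements of $D$ would be a point of $\Lim(D)$ of cofinality $\theta$. As $D$ is amenable and contains $j[\theta]$, its increasing enumeration is as required.
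\end{proof}

\begin{theorem}\label{thm:succ}
Let $\kappa$ and $\theta$ be as in Lemma \ref{lem:thin}, and assume that $2^\kappa<2^\theta$. Then every limit ordinal $\lambda$ of cofinality $\theta$ has an unbounded subset that is fresh over $M$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:reduce}, we may assume that $\lambda$ is a regular cardinal of $M$. Let $d$ be given by Lemma \ref{lem:thin}.

Suppose first that $\lambda>\theta$. Take $F$ from Lemma \ref{lem:regular}(i), and for $\alpha<\theta$ put
\[
a(\alpha)=\sup\{F(d(\beta))\mid\beta<\alpha\}.
\]
Since $F$ and $d\rest\alpha$ are in $M$, where $\lambda$ is regular, we have $a(\alpha)<\lambda$ and $a\rest\alpha\in M$. The function $a$ is nondecreasing, and it is cofinal in $\lambda$ because $j[\theta]\subseteq\ran(d)$. Thus $\ran(a)$ is an unbounded amenable subset of $\lambda$. Its order type is at most $\theta<\lambda$, so it is not in $M$.

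Now suppose that $\lambda=\theta$. For each $X\subseteq\theta$, the set $d^{-1}[j(X)]$ is an amenable subset of $\theta$. Distinct $X$ give distinct sets, again because $j[\theta]\subseteq\ran(d)$. So $\theta$ has $2^\theta$ amenable subsets. On the other hand, \ref{F4} gives $\Pow(\theta)^M\subseteq j(\Pow(\kappa))$, and by \ref{F3} this set has size at most $(2^\kappa)^\delta=2^\kappa<2^\theta$. Hence some amenable subset of $\theta$ is not in $M$.
\end{proof}

\section{The characterization of fresh subsets}\label{sec:main}

It remains to observe that the two applications cover all cases.

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Proposition \ref{prop:closure}. For the other, suppose that $\theta=\cof(\lambda)$ is greater than $\delta$ and not weakly compact. By Proposition \ref{prop:reduce}, we may assume that $\lambda$ is a regular cardinal of $M$.

Suppose that $\theta=\kappa^+$ for a cardinal $\kappa$ of cofinality $\delta$. Then $2^\kappa=\theta<2^\theta$ by (a). If $\kappa>\delta$, then $\kappa$ is singular, so (a) gives $\mu^\delta<\kappa$ for all $\mu<\kappa$, and (c) gives a $\square_\kappa$-sequence. Hence Theorem \ref{thm:succ} applies.

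If $\theta$ is not of this form, then $\theta>\delta^+$, and (b) gives a $\square(\theta)$-sequence. Moreover, (a) excludes the second alternative in Lemma \ref{lem:regular}(ii). So $\lambda=j(\theta)$, and Theorem \ref{thm:image} applies.
\end{proof}

Note that normality was never used. The proof works for every nonprincipal $\delta$-complete ultrafilter on $\delta$.

\section{An open question}

We close with a by-product that plays no role in the proof above. Let $\kappa>\delta$ and $\theta=\kappa^+$ be as in Lemma \ref{lem:thin}. L\"ucke and M\"uller proved that $\theta$ has an unbounded fresh subset if $2^\kappa=\kappa^+$, and they asked whether this assumption can be dropped \cite[Question 8.1]{LM}. Theorem \ref{thm:succ} weakens it to $2^\kappa<2^{\kappa^+}$. The function $d$ also settles a further case.

\begin{proposition}
If $\kappa$ is as above and is not a strong limit cardinal, then $\theta$ has an unbounded subset that is fresh over $M$.
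\end{proposition}

\begin{proof}
Choose a cardinal $\mu$ with $\delta\leq\mu<\kappa\leq2^\mu$. Since $\cof(2^\mu)>\delta$, we have $2^\mu\geq\theta$, so there is an injection $g\colon\theta\to\Pow(\mu)$. As $j(\mu)<\kappa$, the set
\[
A=\{j(\mu)\cdot\alpha+\zeta\mid\alpha<\theta,\ \zeta\in j(g)(d(\alpha))\}
\]
is an amenable subset of $\theta$. If $A$ were in $M$, then so would be $j(g)\circ d$, and hence $d$. This is impossible, because $d$ is cofinal in the regular cardinal $j(\theta)$ of $M$, while $\theta\leq j(\kappa)<j(\theta)$.
\end{proof}

Our arguments leave the following case of their question undecided.

\begin{question}
Suppose that $\kappa>\delta$ is a strong limit cardinal of cofinality $\delta$ that carries a $\square_\kappa$-sequence and satisfies $2^\kappa=2^{\kappa^+}$. Must $\kappa^+$ have an unbounded subset that is fresh over $M$?
\end{question}

\end{document}
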